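# Over-optimizing the Bayesian criterion for re-randomization destroys root-$N$ inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Re-randomization under a Bayesian criterion accepts an assignment when its prior risk is small, and a long-standing proposal is to use the assignment of smallest risk. Known examples in which this does harm are built adversarially. We show that it also does harm under random sampling, in a standard setting: normal covariates of any fixed dimension and a squared-exponential Gaussian process prior. The Bayes-optimal assignment segregates the two arms, so that almost all units receive the majority treatment of a cell of side $(\log N)^{-O(1)}$. If the outcome function is drawn from a Matérn process, the difference in means converges at a logarithmic rate, credible intervals have coverage tending to zero, and no estimator is root-$N$ consistent. A prior whose length-scale is too large by a constant factor already breaks the root-$N$ rate. The rate also fails for re-randomization with acceptance probability below $\exp\{-\sqrt N(\log N)^C\}$, and for other analytic priors and covariate distributions.

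## 1. Introduction

Complete randomization balances covariates only on average. Re-randomization improves on it by discarding assignments whose imbalance is large (Morgan and Rubin, 2012; Li, Ding and Rubin, 2018). Liu, Han, Rubin and Deng (2023) derived the measure of imbalance from a prior on the outcome model. Their procedure, ReB, accepts the fraction $\alpha$ of assignments with the smallest prior risk.

That risk decreases with $\alpha$, which suggests keeping only the best assignment. This is the position of Kasy (2016), and related optimal designs were developed by Bertsimas, Johnson and Kallus (2015) and Kallus (2018). For the Gaussian kernel, Kallus (2018) identified his pure-strategy design as Bayes optimal and proved consistency without assuming the model. Kernel measures of imbalance were also studied by Li, Kang and Huang (2021).

Optimization has been criticized for weakening randomization tests and for its worst-case risk (Johansson, Rubin and Schultzberg, 2021; Banerjee et al., 2020; Kapelner et al., 2021; Kallus, 2021). In the worst-case examples, however, the outcomes are chosen against the realized assignment, and Kallus (2018) notes that his own example looks contrived. Positive results cover slowly vanishing $\alpha$ (Wang and Li, 2022) and other randomized designs (Harshaw et al., 2024; Cytrynbaum, 2026). They leave a basic question open. If the units are sampled at random and the outcome function is unrelated to the sample, can a Bayesian safely stop randomizing? One might expect so, since an exact optimizer depends on fine details of the sample and could behave like a random draw.

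This study shows that the answer is no. The cause is the most extreme unit in the sample, whose imbalance cannot be cancelled completely. An analytic prior links that unit to all others, so the optimizer gains slightly by assigning whole regions in the center of the population to one arm. Logarithmic rates are known for regression with squared-exponential priors (van der Vaart and van Zanten, 2011). Here they arise for a scalar that complete randomization estimates at rate $N^{-1/2}$, and no change of analysis restores that rate.

The proofs build on several existing ideas. That boundary points of moment sets come from sign patterns of polynomials is classical (Krein and Nudelman, 1977). We round at extreme points as in Beck and Fiala (1981). Our Fourier argument for signed sums follows the method of Kuperberg, Lovett and Peled (2017) and Hoberg and Rothvoss (2019); see also Lueker (1998). Lemma 4 is a Remez-type inequality of the kind in Kovrijkine (2001).

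Section 2 fixes notation. Section 3 studies the optimal design, and Section 4 treats small acceptance probabilities and other priors. Section 5 concludes. All proofs are in the Supplementary Material.

## 2. Notation and preliminaries

### 2.1. Framework of re-randomization

An even number $N$ of units have i.i.d. covariates $X_i\in\mathbb R^d$, with $d$ fixed. Assignments lie in $\mathcal Z=\{z\in\{\pm1\}^N:\sum_i z_i=0\}$, and the observed outcomes are
$$Y_i=f(X_i)+\tau z_i/2+\zeta_i,\qquad \zeta_i\overset{iid}\sim\mathcal N(0,\sigma^2),\quad\sigma>0 .$$
Write $\mu_z=\sum_i z_i\delta_{X_i}$. The difference in means $\hat\tau$ satisfies $\hat\tau-\tau=\frac2N\{\mu_z(f)+\sum_i z_i\zeta_i\}$.

The designer's prior on $f$ is a centered Gaussian process with kernel $K$ and Gram matrix $\mathbf K$. For a fixed $t\ge0$, define the imbalance $E(z)\ge0$ by
$$E(z)^2=z^T\mathbf K(I+t\mathbf K)^{-1}z .$$
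Two choices of $t$ matter.

* For $t=0$, the prior risk of $\hat\tau$ is $4\{\sigma^2N+E(z)^2\}/N^2$. This is the objective of Kallus (2018).
* For $t=\sigma^{-2}$ and a flat prior on $\tau$, the posterior variance of $\tau$ is $4\sigma^2/\{N-tE(z)^2\}$. Minimizing it is the rule of Kasy (2016) in this model.

We call $z$ *optimal* if it minimizes $E$ over $\mathcal Z$. ReB with acceptance probability $\alpha$, calibrated by the exact quantile, draws from
$$\mathcal A_\alpha=\big\{z\in\mathcal Z:\ \#\{z'\in\mathcal Z:E(z')<E(z)\}<\alpha|\mathcal Z|\big\}.$$
Flipping the treatment labels with a coin changes none of our results.

**Condition 1.** $X_i\sim\mathcal N(0,\Sigma)$ with $\Sigma$ nonsingular, and $K(x,y)=e^{-|x-y|^2/2}$.

Other means and length-scales reduce to this case by an affine map. The prior is a linear model with independent standard normal coefficients on the derived covariates $\psi_a(x)=e^{-|x|^2/2}x^a/\sqrt{a!}$, $a\in\mathbb N^d$. For $t=0$, $4E(z)^2/N$ is the distance $d_\pi$ of Liu et al. (2023) for these covariates.

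### 2.2. Repeated sampling under another outcome model

We evaluate a design with no adversary present. The true $f$ is drawn, independently of everything else, from a centered stationary Gaussian process with spectral density $\lambda$. Given $X$ and $z$, the error $\hat\tau-\tau$ is centered normal with variance
$$v_\lambda(z)=\frac{4\sigma^2}{N}+\frac4{N^2}\int|\hat\mu_z(\omega)|^2\lambda(\omega)\,d\omega,\qquad\hat\mu_z(\omega)=\sum_jz_je^{-i\omega\cdot X_j}.\tag{1}$$
Under complete randomization its mean is $O(1/N)$ for every $\lambda$. We call $\lambda$ *Matérn with smoothness* $\nu>0$ if $\lambda(\omega)\asymp(1+|\omega|^2)^{-\nu-d/2}$.

## 3. Frequentist properties of the Bayes-optimal design

### 3.1. Segregation of the two arms

**Theorem 1.** *Under Condition 1, for every $\varepsilon>0$ there is an integer $k$ such that the following holds with probability at least $1-\varepsilon$ for all large $N$. Partition $\mathbb R^d$ into grid cubes of side $\lceil\log N\rceil^{-k}$. Under every optimal assignment, all but $\varepsilon N$ units receive the majority treatment of their cube.*

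A typical unit shares its cube with $N/(\log N)^{O(1)}$ others, and complete randomization would treat about half of them. The optimal design instead resembles a cluster experiment with polylogarithmically many clusters.

### 3.2. Rate of convergence

**Theorem 2.** *Under Condition 1, for every $\varepsilon>0$ there are $c,C>0$ with the following property. For any sequence $1\le r\le c\sqrt{\log N}$, with probability at least $1-\varepsilon$ for all large $N$, every optimal $z$ and every $\lambda$ satisfy*
$$v_\lambda(z)\ge e^{-Cr^2}(\log N)^{-d}\inf_{|\omega|\le C(\log N)/r}\lambda(\omega).$$

**Corollary 1.** *Under Condition 1, fix $\varepsilon>0$. Each statement below holds for every optimal $z$, with probability at least $1-\varepsilon$ for all large $N$.*

*(a) If $\lambda$ is Matérn, then $c(\log N)^{-2\nu-2d}\le v_\lambda(z)\le C(\log N)^{-\nu}$.*

*(b) If $f$ has covariance $e^{-|x-y|^2/(2l^2)}$ with $l\le c$, then $v_\lambda(z)\ge N^{-Cl}$. Here $c$ and $C$ do not depend on $l$.*

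*(c) If $\inf_{|\omega|\le\Omega}\lambda(\omega)\ge e^{-o(\Omega^2)}$ as $\Omega\to\infty$, then $v_\lambda(z)\ge N^{-a}$ for any fixed $a>0$.*

By (b), the right prior family with a length-scale too large by a constant factor already loses the root-$N$ rate. Part (c) covers the rational quadratic process, whose paths are real analytic.

The failure also occurs for fixed outcome functions. In case (c), $\mathbb P(|\hat\tau-\tau|\le N^{-a})\to0$ for every $a>0$. By Fubini's theorem, along a subsequence the same holds conditionally on almost every $f$.

### 3.3. Inference after the experiment

**Theorem 3.** *Assume Condition 1, let $\lambda$ be Matérn, and use an optimal assignment.*

*(a) For any estimator $\tilde\tau$ based on $(X,z,Y)$, even one that knows $\lambda$ and $\sigma$, and for every $A>0$,*
$$\sup_\tau\ \mathbb P_\tau\big(|\tilde\tau-\tau|>A/\sqrt N\big)\to1 .$$

*(b) If $t=\sigma^{-2}$, the designer's central credible interval for $\tau$, at any fixed level, has coverage tending to zero.*

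Thus regression adjustment cannot repair the design. The proof shows that the experiment retains a vanishing fraction of the Fisher information about $\tau$.

## 4. Beyond the exact optimum and the Gaussian setting

### 4.1. Re-randomization with a small acceptance probability

**Theorem 4.** *Assume Condition 1 and let $\lambda$ be Matérn. There is $C=C(d,\nu)$ such that, for any sequence $\alpha\in[2^{-N},1)$, with probability tending to one,*
$$\min_{z\in\mathcal A_\alpha}v_\lambda(z)\ \ge\ (\log N)^{-C}\Big\{\frac{\log(1/\alpha)}{N}\Big\}^2 .$$

For example, $\alpha=\exp(-N^{0.6})$ leaves $2^{N-o(N)}$ acceptable assignments. Each of them has variance at least $N^{-0.8-o(1)}$. Keeping many acceptable assignments is therefore not a sufficient safeguard.

### 4.2. Other priors and covariate distributions

Call a random sequence *subpolynomial* if, for every $b>0$, it is at most $N^b$ with probability tending to one. Let $R_N=1+\max_i|X_i|$, and let $\Delta_N$ be the gap between the two largest first coordinates in the sample.

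**Condition 2.** $K(x,y)=\int e^{i\omega\cdot(x-y)}\lambda_0(\omega)d\omega$, where $\lambda_0$ is an even probability density that is bounded away from zero near the origin and has an exponential moment. The law of $X_i$ dominates a positive multiple of the uniform law on some cube, and $1/\Delta_N$ is subpolynomial. In addition, one of the following holds:

1. $R_N/\log N\to0$ in probability;
2. $K(x,y)=e^{-|x-y|^2/2}$ and $R_N$ is subpolynomial.

Case 1 includes the rational quadratic prior with normal covariates, or with bounded logit-normal ones. Case 2 includes independent logistic, exponential or log-normal coordinates.

**Theorem 5.** *Assume Condition 2 and let $\lambda$ be Matérn. For every $a>0$, with probability tending to one, every optimal $z$ has $v_\lambda(z)\ge N^{-a}$.*

## 5. Conclusion and Discussions

Random sampling does not substitute for random assignment, and the optimizer gains almost nothing for the loss. Pair the units so that $\sum_{\text{pairs}}\min(1,|X_i-X_j|^2)=o_p(N)$, and randomize within pairs, as in Bai, Romano and Shaikh (2022). Under Condition 1, the mean of $z^T\mathbf Kz$ over assignments is then $o_p(N)$. So the designer's own risk for $\hat\tau$ is within a factor $1+o_p(1)$ of its minimum, while the mean of $v_\lambda$ is $O(1/N)$ for every $\lambda$.

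Our results are asymptotic with large constants, and they make no claim about a particular moderate $N$. They do not conflict with Liu et al. (2023), who fix $\alpha$ and the number of covariates. We have not shown that the threshold in Theorem 4 is sharp. Matérn design priors and uniform covariates on a cube are not covered.

# Supplementary Material

## A. Technical Proofs

### A.1. Conventions and standard inequalities

Constants $c,C$ may change between lines and may depend on the fixed parameters and on $\varepsilon$. We take $N$ large, and "w.h.p." means with probability tending to one. Let $\mathcal P_D$ be the polynomials of total degree at most $D$, and let $\|Q\|_B=\sup_B|Q|$. For a convex body $B$ and $Q\in\mathcal P_D$ we use the following facts.

* **(P1)** $\|\nabla Q\|_B\le4D^2\|Q\|_B/\mathrm{width}(B)$ (Wilhelmsen, 1974). With John's theorem, this gives $|Q|\ge\|Q\|_B/2$ on a homothetic copy of $B$ inside $B$, of ratio $1/(8dD^2)$.
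* **(P2)** If $B=-B$, then $\|Q\|_{(1+h)B}\le e^{D\sqrt{2h}}\|Q\|_B$ (Chebyshev).
* **(P3)** On $B=[-1,1]^d$, $|\partial_kQ(x)|\le D\|Q\|_B(1-x_k^2)^{-1/2}$ (Bernstein).
* **(P4)** If $Q\neq0$, then $\mathrm{vol}\{x\in B:|Q(x)|\le\eta\|Q\|_B\}\le4d\,\eta^{1/D}\mathrm{vol}(B)$ (Brudnyi and Ganzburg, 1973).
* **(P5)** Take $n$ i.i.d. points, with $n$ large and $D\le(\log n)^C$. With probability at least $1-e^{-n^{1/4}}$, the counts in all sets $\{x\in B:Q(x)\le0\}$ are within $n^{2/3}$ of their means (Vapnik–Chervonenkis).

Suppose $n$ nodes on a segment of length $\Lambda$ are at least $\rho/n$ apart, with $\rho\le\Lambda$. Lagrange interpolation gives, on that segment,
$$|h|\le(2e\Lambda/\rho)^n\max_{\text{nodes}}|h|+\Lambda^n\sup|h^{(n)}|/n!.\tag{A.1}$$

For Matérn $\lambda$ and $S=\lceil\nu+d/2\rceil$, the Cauchy–Schwarz inequality in (1) gives
$$v_\lambda(z)\ge c\,\mu_z(F)^2\big/\big(N^2\|F\|_{H^S}^2\big)\quad\text{for all }F\text{ in the Sobolev space }H^S.\tag{A.2}$$

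Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$. Since $K(x,x)=1$, we have $|h(x)|\le\|h\|_{\mathcal H}$. For a signed measure $\mu$ put
$$[\mu]_t=\sup\Big\{\mu(h):\|h\|_{\mathcal H}^2+t\sum_ih(X_i)^2\le1\Big\}.$$
This is a Hilbert norm, and $[\mu_z]_t=E(z)$. It satisfies $(1+tN)^{-1/2}[\mu]_0\le[\mu]_t\le[\mu]_0\le\|\mu\|_{TV}$. Let $g_z$ attain the supremum for $\mu_z$. Then $\|g_z\|_{\mathcal H}\le1$, $\mu_z(g_z)=E(z)$, and
$$[\mu_z+\mu]_t^2=E(z)^2+2E(z)\mu(g_z)+[\mu]_t^2.\tag{A.3}$$

If $\|h\|_{\mathcal H}\le1$, its directional derivatives of order $j$ are bounded by the square roots of the corresponding spectral moments of $K$. For the Gaussian kernel and unit vectors $u_1,\dots,u_j$, this gives
$$|\partial_{u_1}\cdots\partial_{u_j}h|\le(2^jj!)^{1/2}.\tag{A.4}$$

### A.2. Useful Lemmas for Theorem 1

Let $M$ be an integer, large in terms of $d$, and put $m=M^{6d+10}$.

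**Lemma 1.** *Let $U_1,U_1',\dots,U_m,U_m'$ be i.i.d. uniform on a convex body $B$. With probability at least $1-e^{-M}$ the following holds. For every signed measure $\mu$ on $B$ with total mass zero and $\|\mu\|_{TV}\le M^{d+1}$, there are signs $\varsigma_j$ with*
$$\Big|\sum_j\varsigma_j\{Q(U_j)-Q(U_j')\}-\mu(Q)\Big|\le e^{-M}\|Q\|_B\quad\text{for all }Q\in\mathcal P_M.$$

Call $B$ *flexible* if some set $J$ of $2m$ units has covariates in $B$ with this property. Suppose $m\le N^{1/4}$ and the law of $X_i$ dominates $N^{-1/2}\mathrm{Unif}(B)$. Writing that law as a mixture, we find enough units from the uniform component, so
$$\mathbb P(B\text{ is flexible})\ge1-e^{-M}-e^{-\sqrt N/8}.\tag{A.5}$$

For $D\le M$, call $(B,D)$ *admissible for $z$* if there are $x^\pm\in B$ and $\eta\le1$ such that:

* $\gamma=g_z(x^+)-g_z(x^-)>0$;
* every $h$ with $\|h\|_{\mathcal H}\le1$ is within $\eta$ of some element of $\mathcal P_D$ on $B$;
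* $3N\eta+2e^{-M}<E_0\gamma^2/8$, where $E_0=\min\{E(z),1\}$.

In this case set $s=E_0\gamma/4\le1/2$, $I=\{i:X_i\in B\}$, and
$$T_z=\sum_{i\in I}z_i\delta_{X_i}-s(\delta_{x^+}-\delta_{x^-}).$$

**Lemma 2.** *Let $B$ be flexible and let $(B,D)$ be admissible for $z$.*

*(a) Suppose $w\in[-1,1]^{I\setminus J}$ satisfies $\sum_iw_iQ(X_i)=T_z(Q)$ for all $Q\in\mathcal P_D$. Then there is $z'\in\mathcal Z$ with $E(z')<E(z)$ and with $z_i'=w_i$ wherever $|w_i|=1$.*

*(b) If $z$ is optimal, there is a nonzero $Q\in\mathcal P_D$ with*
$$\sum_{i\in I:\ z_iQ(X_i)<0}|Q(X_i)|\le2m\|Q\|_B.\tag{A.6}$$

**Lemma 3.** *Under Condition 1, for each $\varepsilon>0$ there are $C_0,L$ such that, with $R=C_0\sqrt{\log N}$, the event*
$$\mathcal G=\Big\{\max_i|X_i|\le R,\ \ \min_{z\in\mathcal Z}E(z)\ge N^{-L}\Big\}$$
*has probability at least $1-\varepsilon$ for all large $N$.*

Under Condition 1 we always take $M=\lceil\log N\rceil^2$.

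**Lemma 4.** *Under Condition 1 there is $C_2$ such that the following holds on $\mathcal G$. For each $z\in\mathcal Z$ and $(\log N)^{-d}\le\delta\le1/2$, there is a set $\mathcal N$ of volume at most $\delta R^d$ such that $(B,D)$ is admissible for $z$ whenever:*

* *$B$ contains a cube of side at least $1/N$ that lies in $\{|x|\le R\}$ and is not contained in $\mathcal N$;*
* *$D\le M$ and $(3\,\mathrm{diam}(B)/\sqrt D)^D\le\delta^{C_2\log N}$.*

### A.3. Proof of Lemma 1

After an affine map, $B$ contains the unit ball and lies in the ball of radius $d$. Write $\mathrm{osc}\,Q=\max_BQ-\min_BQ$. We first show that, with $b^2=CM^{2d+4}$,
$$\mathbb E\sin^2\{Q(U)-Q(U')\}\ge b^{-2}\min(1,\mathrm{osc}\,Q)^2\quad\text{for }Q\in\mathcal P_M.\tag{A.7}$$

Let $G=\|\nabla Q\|_B\ge\mathrm{osc}\,Q/(2d)$, and choose a unit vector $u$ with $\|\partial_uQ\|_B=G$. By (P1), $G/2\le|\partial_uQ|\le G$ on a cube of side $a=c/M^2$ that has an edge parallel to $u$. On each segment of this cube in direction $u$, change variables to $y=Q$. This shows that $\sin^2(Q-y_0)$ has average at least $c\min(1,aG)^2$ on the segment, for every constant $y_0$. The cube has probability at least $ca^d$, which proves (A.7).

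Let $V$ be $\mathcal P_M$ modulo constants, with dimension $q\le(M+1)^d$ and Euclidean norm $|Q|^2=\mathbb E\{Q(U)-Q(U')\}^2$. Applying (A.7) to small multiples of $Q$ gives
$$|Q|\le\mathrm{osc}\,Q\le b|Q|.$$
Represent the functional $Q\mapsto Q(U_j)-Q(U_j')$ by $\xi_j\in V$, and $\mu$ by $v\in V$. Then $\mathbb E\xi_j\xi_j^T=I$, $|\xi_j|\le b$, and $|v|^2\le b^2M^{2d+2}\le m/2$.

Let $\theta\sim\mathcal N(0,e^{4M}I_q)$ be independent of the points. Consider the two events
$$\sum_j\xi_j\xi_j^T\succeq\frac m2I,\qquad\mathbb E_\theta\Big[\mathbf 1\{|\theta|>1/b\}\prod_j|\cos\langle\theta,\xi_j\rangle|\Big]\le e^{-m/(4b^4)}.\tag{A.8}$$
By Hoeffding's inequality applied entrywise, the first fails with probability at most $2q^2e^{-m/(8q^2b^4)}$. For $|\theta|>1/b$, (A.7) gives $\mathbb E|\cos\langle\theta,\xi_j\rangle|\le(1-b^{-4})^{1/2}$. So, by Markov's inequality, the second fails with probability at most $e^{-m/(4b^4)}$. Since $m/(q^2b^4)\ge cM^2$, both hold with probability at least $1-e^{-M}$. Neither event involves $v$.

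Assume (A.8). We use the identity
$$2^{-m}\sum_{\varsigma\in\{\pm1\}^m}\exp\Big(-\frac{e^{4M}}2\Big|\sum_j\varsigma_j\xi_j-v\Big|^2\Big)=\mathbb E_\theta\Big[\cos\langle\theta,v\rangle\prod_j\cos\langle\theta,\xi_j\rangle\Big].\tag{A.9}$$
On $\{|\theta|\le1/b\}$ the product is positive, and it is at least $1/2$ when $|\theta|\le1/(b\sqrt m)$. Therefore
$$Z:=\mathbb E_\theta\Big[\mathbf 1\{|\theta|\le1/b\}\prod_j\cos\langle\theta,\xi_j\rangle\Big]\ge\frac12\Big(\frac{ce^{-2M}}{b\sqrt{mq}}\Big)^q\ge e^{-3Mq}.$$

Normalize this integrand to a probability measure on the ball. Its density is even, and the Hessian of its negative logarithm is at least $\sum_j\xi_j\xi_j^T\succeq(m/2)I$. The variance inequality of Brascamp and Lieb (1976) bounds the mean of $\langle\theta,v\rangle^2$ by $2|v|^2/m\le1$. So the mean of $\cos\langle\theta,v\rangle$ is at least $1/2$.

Hence (A.9) is at least $Z/2-e^{-m/(4b^4)}\ge e^{-4Mq}$. Some $\varsigma$ therefore has $|\sum_j\varsigma_j\xi_j-v|^2\le8Mq\,e^{-4M}$. Since $|Q|\le2\|Q\|_B$, the lemma follows. ∎

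### A.4. Proof of Lemma 2

(a) Consider the polytope of solutions that agree with $w$ wherever $|w_i|=1$, and replace $w$ by one of its extreme points. At most $\dim\mathcal P_D\le(M+1)^d$ coordinates are now fractional.

Taking $Q=1$ shows that $\sum_iw_i=\sum_{i\in I}z_i$, an integer with the parity of $|I\setminus J|$. So the fractional coordinates can be replaced by signs with the same sum. This defines $z'$ on $I\setminus J$.

The measure $\mu=\sum_{i\in I\setminus J}(w_i-z_i')\delta_{X_i}$ has mass zero and total variation at most $2(M+1)^d\le M^{d+1}$. Use Lemma 1 for this $\mu$ to define $z'$ on $J$, with opposite signs within each pair. Set $z'=z$ outside $I$. Then $z'\in\mathcal Z$.

Write $\mu_{z'}=\mu_z-s(\delta_{x^+}-\delta_{x^-})+\vartheta$. The measure $\vartheta$ is supported in $B$ and has total variation at most $3N$. It satisfies $|\vartheta(Q)|\le e^{-M}\|Q\|_B$ on $\mathcal P_D$. Polynomial approximation then gives
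$$[\vartheta]_t\le[\vartheta]_0\le3N\eta+2e^{-M}<E_0\gamma^2/8 .$$
By (A.3), with $E=E(z)$,
$$[\mu_z-s(\delta_{x^+}-\delta_{x^-})]_t^2\le E^2-2Es\gamma+4s^2\le(E-E_0\gamma^2/8)^2 .$$
The triangle inequality gives $E(z')<E$.

(b) By (a), no such $w$ exists. The separating hyperplane theorem gives $Q\in\mathcal P_D$ with $T_z(Q)>\sum_{i\in I\setminus J}|Q(X_i)|$. Thus
$$\sum_{i\in I}\{|Q(X_i)|-z_iQ(X_i)\}<(2m+1)\|Q\|_B,$$
which implies (A.6). ∎

### A.5. Proof of Lemma 3

Let $T_i=|X_i|^2$, and relabel the units so that $T_1$ is the largest. W.h.p., $c\log N\le T_1\le R^2$ for a suitable $C_0$.

For $A>0$, let $h=K(\cdot,(1+A)X_1)$, which has unit norm. Then $h(X_1)=e^{-A^2T_1/2}$. Since $2X_j\cdot X_1\le T_j+T_1$,
$$h(X_j)/h(X_1)\le e^{-A(T_1-T_j)/2}.$$
For large $A$, the units with $T_j<1$ contribute $o(1)$ to the sum of these ratios, w.h.p.

The law of $|X_i|^2$ is a mixture of $\chi^2_d$ laws with scales in a compact subset of $(0,\infty)$. Their hazard rates are uniformly bounded on $[1,\infty)$. So, for some $b>0$, the survival function satisfies $\bar F(u+y)\ge e^{-by}\bar F(u)$ for $u\ge1$ and $y\ge0$.

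Put $V_j=\bar F(T_j)$ and $p=A/(2b)>1$. When $T_j\ge1$, the ratio above is at most $(V_1/V_j)^p$. Now $V_1$ is the minimum of $N$ uniforms, and given $V_1$ the others are uniform on $(V_1,1)$. Therefore
$$\mathbb E\sum_{j\ne1}(V_1/V_j)^p\le\frac{N-1}{p-1}\,\mathbb E\frac{V_1}{1-V_1}=\frac1{p-1}.$$

For large $A$, it follows that $\sum_{j\ne1}h(X_j)\le h(X_1)/2$ with probability at least $1-\varepsilon/2$. Then $|\mu_z(h)|\ge h(X_1)/2$ for every $z$, and
$$E(z)\ge\tfrac12(1+tN)^{-1/2}e^{-A^2R^2/2}\ge N^{-L}.\qquad∎$$

### A.6. Proof of Lemma 4

Write $g=g_z$. Since $\sum_iz_i=0$,
$$E(z)=\sum_iz_i\{g(X_i)-g(X_1)\}\le2NR\sup_{|x|\le R}|\nabla g(x)|.\tag{A.10}$$
So there are $x^*$ with $|x^*|\le R$ and a unit vector $u$ such that $h=\partial_ug$ has $h(x^*)\ge N^{-L-2}$. Put $G=\delta^{C_1\log N}$, with $C_1\ge2$ chosen below, and
$$\mathcal N=\{x:|x|\le R,\ |\nabla g(x)|\le G\}.$$

Suppose $\mathrm{vol}(\mathcal N)>\delta R^d$. By polar coordinates about $x^*$, some ray meets $\mathcal N$ in a set of length at least $c\delta R$. For every $n$, this set contains $n$ points at least $c\delta R/n$ apart. By (A.1) and (A.4),
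$$N^{-L-2}\le(C/\delta)^nG+(CR/\sqrt n)^n.$$
Take $n$ to be a large multiple of $\log N$, so that the last term is at most $N^{-L-2}/2$. As $\delta\le1/2$, the inequality fails if $C_1$ is large. Hence $\mathrm{vol}(\mathcal N)\le\delta R^d$.

Now let the cube contain a point outside $\mathcal N$. At that point some partial derivative of $g$ exceeds $G/\sqrt d$ in absolute value. Second derivatives are at most $3$, and $G\le1/N$. Moving a distance $G/(6\sqrt d)$ along that axis inside the cube gives $x^\pm$ with $\gamma\ge G^2/(12d)$.

By (A.4), Taylor's theorem gives $\eta\le(3\,\mathrm{diam}(B)/\sqrt D)^D$. With $C_2=4C_1+2(L+2)$, this is at most $G^4N^{-L-2}$. Also $e^{-M}=o(G^4N^{-L})$, because $\log(1/G)=O(\log N\log\log N)$. Hence $(B,D)$ is admissible. ∎

### A.7. Proof of Theorem 1

Work on $\mathcal G$. Put $\ell=\lceil\log N\rceil$ and $\delta=(\log N)^{-d}$. Choose an integer $a$ such that $[-a,a]^d$ has probability at least $1-\varepsilon$. Divide it into cubes $B$ of side $\ell^{-k}$, with $k$ fixed below. By (A.5), all of them are flexible w.h.p.

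Let $D=\lceil dC_2(\log N)/k\rceil$. Then
$$(3\,\mathrm{diam}(B)/\sqrt D)^D\le\ell^{-kD}\le\delta^{C_2\log N}.$$
Fix an optimal $z$. The cubes contained in $\mathcal N$ have total volume at most $\delta R^d=o(1)$; call them bad. On each other cube, Lemmas 4 and 2(b) give $Q\in\mathcal P_D$ satisfying (A.6), normalized so that $\|Q\|_B=1$.

Divide each such $B$ into cells of side $\ell^{-k-2}$. Give each cell the sign $\varsigma$ that $Q$ takes on at least half of its volume. The points where $\mathrm{sign}\,Q\ne\varsigma$ fill at most a fraction $dD/\ell^2=o(1)$ of $B$. To see this, draw a uniform point of $B$ and resample its coordinates within its cell, one at a time. Almost every line parallel to an axis contains at most $D$ zeros of $Q$. So each step changes the sign with probability at most $D/\ell^2$, and the probability of an overall change bounds the minority fraction.

Call a point *exceptional* if it lies in a bad cube or satisfies $\varsigma Q\le N^{-1/2}$. By (P4), the exceptional points have volume at most
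$$(2a)^d\,4d\,e^{-k/(4dC_2)}+o(1).$$
For large $k$ they therefore have probability at most $\varepsilon$. Within each cell they form a polynomial sublevel set, and there are $(\log N)^{O(1)}$ cells. By (P5), w.h.p. and uniformly in $z$, at most $2\varepsilon N$ units are exceptional.

By (A.6), each cube contains at most $2m\sqrt N$ non-exceptional units with $z_i\ne\varsigma$. These total $o(N)$. W.h.p., at most $2\varepsilon N$ units lie outside $[-a,a]^d$.

Thus at most $5\varepsilon N$ units lie outside $[-a,a]^d$, lie in a bad cube, or disagree with the sign of their cell. The majority treatments do at least as well as these signs. Replacing $k+2$ by $k$ and rescaling $\varepsilon$ completes the proof. ∎

### A.8. Proof of Theorem 2

*Step 1: a ball with one treatment.* Work on $\mathcal G$, with $B=[-r,r]^d$ and $\delta=(r/R)^d$. If the constant $c$ in the theorem is small, then $B$ is flexible w.h.p., $B\subset\{|x|\le R\}$, and $\delta\le1/2$. Moreover $\mathrm{vol}(B)>\delta R^d$.

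Lemma 4 applies with $D=\lceil C_3\log N\rceil$, for any large constant $C_3$ with $\sqrt D\ge6\sqrt d\,R$ and $C_3\ge dC_2$. So each optimal $z$ has a $Q\in\mathcal P_D$ satisfying (A.6).

Rescale $B$ to $[-1,1]^d$ and normalize $\|Q\|_B=1$. By (P2), $\|Q\|_{(1-u)B}\ge N^{-1/8}$ for a small constant $u>0$. Put
$$P=Q\prod_k(1-x_k^2)^j,\qquad j=\lceil\theta\log N\rceil .$$
For a small constant $\theta>0$, we have $\|P\|_B\ge N^{-1/8}u^{dj}\ge N^{-1/4}$. At a maximizer of $|P|$, it follows that $1-x_k^2\ge e^{-1/(4\theta)}$ for every $k$.

By (P3), $|P|\ge\|P\|_B/2$ on a ball around that point whose radius is of order $1/\log N$. On this ball $Q$ has one sign and $|Q|\ge N^{-1/4}/2$. By (A.6), all but $4mN^{1/4}\le\sqrt N$ of its units share one treatment.

Return to the original scale. After halving the radius, we may take the center $x_0$ in a fixed grid of $(\log N)^{O(1)}$ points of $B$. The radius is $\varrho=c_1r/\log N$, where $c_1\le1$ does not depend on $c$.

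*Step 2: a test function.* Fix a Schwartz function $\psi\ge0$ with $\psi(0)>0$, $\int\psi=1$, and $\hat\psi$ supported in the unit ball. Take $\Omega=C/\varrho$, with $C\ge1$ such that $\int_{|x|\le C}\psi\ge0.9$. Let $p$ be the density of $X_i$ and $A=\|\Sigma^{-1}\|$. Define
$$w(x)=e^{-A|x-x_0|^2}/p(x),\qquad F(x)=\Omega^d\psi(\Omega(x-x_0))\,w(x).$$
The function $w$ is a Gaussian of fixed shape and of height at most $Ce^{Adr^2}$. For small $c$, this gives $0\le F\le N^{1/8}$.

The integral of $Fp$ is at least $0.8$ over the ball and at most $0.1$ over its complement. By Chebyshev's inequality, w.h.p. both sample means are within $0.1$ of these integrals, for all grid points at once. Step 1 then gives $|\mu_z(F)|\ge0.4N$.

The transform $\hat F$ is a multiple of the convolution of $\hat w$ with a bounded function supported in $\{|\omega|\le\Omega\}$. Hence
$$\int_{|\omega|>2\Omega}|\hat F|\le C\Omega^d e^{Adr^2-c_2\Omega^2},$$
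where $c_2>0$ depends only on $\Sigma$. Since $\Omega\ge\sqrt{\log N}/c$, this tends to zero for small $c$.

Fourier inversion, the bound $|\hat\mu_z|\le N$ and the Cauchy–Schwarz inequality now give
$$N^{-2}\int_{|\omega|\le2\Omega}|\hat\mu_z|^2\ge c'\|F\|_2^{-2}\ge e^{-Cr^2}(\log N)^{-d}.$$
Substituting into (1) proves the theorem. ∎

### A.9. Proof of Corollary 1

For the lower bounds, apply Theorem 2. Take $r=1$ in (a) and $r^2=l\log N$ in (b). In (c), take $r=\theta\sqrt{\log N}$ with $\theta$ small.

For the upper bound, averaging over $\mathcal Z$ shows that an optimal $z$ has $E(z)^2\le2\,\mathrm{tr}\{\mathbf K(I+t\mathbf K)^{-1}\}$. This is $2N$ when $t=0$.

For $t>0$, write $\mathbf K=\mathbf K_1+\mathbf K_2$, where $\mathbf K_1$ is the Gram matrix of the $\psi_a$ with $|a|\le C\log N$. If $\max_i|X_i|\le R$ and $C$ is large, then
$$\mathrm{tr}\,\mathbf K_2=\sum_i\mathbb P\{\mathrm{Poisson}(|X_i|^2)>C\log N\mid X_i\}\le1 .$$
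Thus, w.h.p.,
$$E(z)^2\le2\{\mathrm{rank}(\mathbf K_1)/t+1\}\le C(\log N)^d.\tag{A.11}$$

In both cases $\int|\hat\mu_z|^2e^{-|\omega|^2/2}d\omega=C[\mu_z]_0^2\le N^{3/2}$. Splitting (1) at $|\omega|^2=\frac12\log N$ gives $v_\lambda(z)\le CN^{-1/4}+C(\log N)^{-\nu}$. ∎

### A.10. Proof of Theorem 3

(a) Let $\mathbf K_\lambda$ be the Gram matrix of the true process. Given $X$ and $z$, we have $Y\sim\mathcal N(\tau z/2,\mathbf K_\lambda+\sigma^2I)$. The variational formula for kernel ridge regression gives, for every $h\in H^S$,
$$\mathcal I:=z^T(\mathbf K_\lambda+\sigma^2I)^{-1}z\le C\|h\|_{H^S}^2+\sigma^{-2}\sum_i\{z_i-h(X_i)\}^2 .$$

Take the cells of Theorem 1 that lie in a fixed cube of probability at least $1-\varepsilon$. On each cell, let $h$ be the majority sign times a smooth bump. The bump is supported in the cell, takes values in $[0,1]$, and equals one on a fraction $1-\varepsilon$ of the cell. Let $h=0$ elsewhere.

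Then $\|h\|_{H^S}^2=(\log N)^{O(1)}$. With probability at least $1-2\varepsilon$, we have $h(X_i)=z_i$ for all but $4\varepsilon N$ units. As $\varepsilon$ is arbitrary, $\mathcal I/N\to0$ in probability.

Fix $n$ and put $\tau_j=3Aj/\sqrt N$ for $j\le n$. The conditional Kullback–Leibler divergences between these parameters are $(\tau_j-\tau_k)^2\mathcal I/8=o_p(1)$. So the $n$ joint laws of the data are within $o(1)$ of each other in total variation. The events $\{|\tilde\tau-\tau_j|\le A/\sqrt N\}$ are disjoint. One of them therefore has probability at most $1/n+o(1)$ under its own $\tau_j$. Let $n\to\infty$.

(b) Put $u=(I+t\mathbf K)^{-1}z$. The posterior of $\tau$ is normal, with mean $2u^TY/u^Tz$ and variance $4\sigma^2/u^Tz$. We have $u^Tz=N-tE(z)^2$ and $|z-u|^2\le tE(z)^2$. Also $|Y-\tau z/2|=O_p(\sqrt N)$.

By (A.11), the interval has length $O_p(N^{-1/2})$, and its center differs from $\tau$ by
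$$\{1+o_p(1)\}(\hat\tau-\tau)+O_p\{N^{-1/2}(\log N)^{d/2}\}.$$
By Corollary 1(a) and conditional normality, $|\hat\tau-\tau|\ge N^{-1/4}$ w.h.p. ∎

### A.11. Proof of Theorem 4

Let $\kappa=\log(1/\alpha)$. If $\kappa\le\sqrt NM^{4d}$, the noise term in (1) proves the claim. Assume from now on that $\kappa>\sqrt NM^{4d}$, and work on $\mathcal G$.

*Step 1: a reserve of units.* Choose $B=\{x:x^T\Sigma^{-1}x\le\rho^2\}$ with $\mathbb P(X_i\notin B)=\kappa/(4N)$. Then $c\le\rho\le C\sqrt{\log N}$, and the $\chi^2$ tail gives
$$\mathrm{vol}(B)\min_Bp\asymp\rho^2\kappa/N .$$
So the law of $X_i$ dominates $(c\kappa/N)\mathrm{Unif}(B)$. W.h.p., at most $\kappa/2$ units lie outside $B$, and the uniform component supplies two disjoint sets of units:

* a set $J$ that makes $B$ flexible;
* a set $J_1$ whose size is of order $\kappa$ and at most $\kappa/8$.

By (P1) and (P5), w.h.p.
$$\sum_{i\in J_1}|Q(X_i)|\ge\Delta\|Q\|_B\quad\text{for all }Q\in\mathcal P_M,\qquad\Delta=c\kappa M^{-2d}.$$
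Measure linear functionals on $\mathcal P_M$ in the norm dual to $\|\cdot\|_B$. By separation, every functional of norm at most $\Delta$ has the form $Q\mapsto\sum_{i\in J_1}w_iQ(X_i)$ with $|w_i|\le1$.

The body $B$ contains a fixed cube. Lemma 4 with $\delta=(\log N)^{-d}$ therefore shows that $(B,M)$ is admissible for every $z$.

*Step 2: counting better assignments.* Suppose the functional $\sum_{i\in I}z_i\delta_{X_i}$ has norm at most $\Delta/2$. Then $T_z$ has norm at most $\Delta/2+1$.

Draw independent fair signs $w_i$ on $I'=I\setminus(J\cup J_1)$. By Auerbach's lemma, $\mathcal P_M$ has a basis of unit vectors whose coordinate functionals have norm one. Expanding in this basis shows that $\sum_{i\in I'}w_i\delta_{X_i}$ has expected norm at most $(M+1)^d\sqrt N=o(\Delta)$.

So at least half of the sign patterns can be completed on $J_1$ to a vector $w$ as in Lemma 2(a). Distinct patterns give distinct $z'$ with $E(z')<E(z)$. Their number is at least
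$$2^{|I'|-1}\ge2^{N-\kappa}\ge\alpha|\mathcal Z|,$$
so $z\notin\mathcal A_\alpha$. Thus every $z\in\mathcal A_\alpha$ has a $Q\in\mathcal P_M$ with $\|Q\|_B=1$ and $\sum_{i\in I}z_iQ(X_i)>\Delta/2$.

*Step 3: a smooth test function.* Let $h=M^{-2d-1}$. Take a smooth $0\le\chi\le1$ that equals one on $B$, vanishes outside $(1+h)B$, and has derivatives of order $j$ bounded by $C_jh^{-j}$. By (P2), $|Q|\le2$ on $(1+h)B$.

The expected number of units in $(1+h)B\setminus B$ is $O(h\rho^2\kappa)=o(\Delta)$. Hence, w.h.p., $\mu_z(Q\chi)\ge\Delta/4$ for every $z\in\mathcal A_\alpha$ and its $Q$. By (P1), $\|Q\chi\|_{H^S}\le(\log N)^{C(d,\nu)}$, and (A.2) gives the bound.

The exponent does not depend on the $\varepsilon$ of Lemma 3, so the probability tends to one. ∎

### A.12. Proof of Theorem 5

*Step 1: the imbalance is not too small.* Write $R=R_N$ and $y(x)=x_1+R$, so that $1\le y\le2R$ on the sample. Let $j=\lceil2R\log(2N)/\Delta_N\rceil$, which is subpolynomial. The largest value of $y^j$ on the sample is at least $2N$ times every other value. So $|\mu_z(y^j)|\ge1/2$ for all $z$.

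With $\psi$ as in Section A.8 and $\iota=c/\{Nj(2R)^{j+1}\}$, set
$$h(x)=\{\sin(\iota y(x))/\iota\}^j\,\psi(\iota x)/\psi(0).$$
On the sample, $|h-y^j|\le Cj\iota(2R)^{j+1}\le1/(4N)$. The transform $\hat h$ is supported in $\{|\omega|\le(j+1)\iota\}$, where $\lambda_0$ is bounded below. Therefore $\|h\|_{\mathcal H}\le C\|h\|_2\le C\iota^{-j-d/2}$. It follows that $\max_z\log\{1/E(z)\}$ is subpolynomial.

*Step 2: admissibility.* The exponential moment of $\lambda_0$ gives a constant $A$ such that derivatives of order $n$ are at most $A^nn!$ on the unit ball of $\mathcal H$. Fix a cube $B$ of diameter at most $1/(eA)$ inside the cube of Condition 2. The Taylor error of degree $M$ on $B$ is at most $e^{-M}$.

By (A.10), there are $x^*$ with $|x^*|\le R$ and a unit vector $u$ such that $h=\partial_ug_z$ has $\log\{1/|h(x^*)|\}$ subpolynomial. We claim that $\log(1/\|h\|_B)$ is also subpolynomial. Restrict $h$ to the line through $x^*$ and the center of $B$.

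In case 2, (A.1) with nodes in $B$ gives
$$|h(x^*)|\le(CR)^n\|h\|_B+(CR/\sqrt n)^n .$$
Take $n$ to be a large multiple of $R^2+|\log|h(x^*)||$. This proves the claim.

In case 1, let $I_1,I_2$ be adjacent intervals of a small fixed length on the line. By (A.1), $\|h\|_{I_2}\le C^n\|h\|_{I_1}+Ce^{-n}$ for every $n$. Optimizing over $n$ gives $\|h\|_{I_2}\le C\|h\|_{I_1}^\theta$ for a constant $\theta\in(0,1)$. After $O(R)$ such steps from $B$ to $x^*$,
$$\log(1/\|h\|_B)\le e^{CR}\big[C+\log\{1/|h(x^*)|\}\big].$$
The right side is subpolynomial, because $R/\log N\to0$ in probability.

Second derivatives are bounded, so, as in Section A.6, there are $x^\pm\in B$ with $\gamma\ge c\|h\|_B^2$. Take $M=\lceil N^b\rceil$ with $b>0$ small enough that $m\le N^{1/4}$. W.h.p., $B$ is flexible and $(B,M)$ is admissible for every $z$.

*Step 3: conclusion.* Divide $B$ into cells with side a small multiple of $M^{-2}$. By Lemma 2(b) and (P1), each optimal $z$ has a cell in which all but $4m$ units share one treatment. W.h.p., the concentric half-size cube of every cell contains at least $cNM^{-2d}$ units.

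Let $0\le\chi\le1$ be a smooth bump that is supported in the selected cell and equals one on its half-size cube. Then $|\mu_z(\chi)|\ge cNM^{-2d}-8m$ and $\|\chi\|_{H^S}\le CM^{2S}$. By (A.2), $v_\lambda(z)\ge cM^{-4d-4S}$. This exceeds $N^{-a}$ when $b$ is small enough. ∎
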